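\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\slr}{\sigma_{L\to R}}

\title{Rediscovery by Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A searcher pays to sample an unknown Lipschitz function and knows that some item reaches a benchmark quality. Banchio and Malladi showed that she has a worst-case optimal, dynamically consistent policy that moves in one direction, stops at a threshold, never uses recall, and is governed by a one-dimensional index. We give a short proof. The threshold is the inverse of a sum of interval lengths. Splitting off the first term of the sum gives the structure of the policy and its payoff guarantee. One explicit family of functions shows that this guarantee cannot be improved at any history.
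\end{abstract}

\section{Introduction}

A firm that has seen a rival's invention knows that a good design exists. Every failed prototype then tells it something definite: the good design is not nearby. The worse the prototype, the larger the region that can be crossed off. The firm cannot fail for long, because it can never cross off everything.

\citet{BM} call this kind of search \emph{rediscovery}, and they prove that it admits a very simple optimal policy. Their proof is organized around an integer $N$, the largest number of searches still to come. The stopping threshold has a separate formula for each value of $N$. One calculation tracks $N$ from one period to the next. An induction on $N$ bounds the payoff from below. For the upper bound, an adversarial history is built and then shown to be feasible by comparing its length with $N$.

We prove the same theorem without $N$. All that needs to be recorded is how much length the searcher can cross off.

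\paragraph{Model and Results}
Items lie on an interval, quality is $1$-Lipschitz, some item has quality $1$, and a search costs $c$. A discovery of quality $\tau$ rules out an open interval of length $2(1-\tau)$. Finding $\tau$ at the first search is worth as much as finding $\tau+c$ at the second, $\tau+2c$ at the third, and so on. The intervals ruled out by these equally valuable discoveries have total length
\[
F(\tau)=2(1-\tau)^+ + 2(1-\tau-c)^+ + 2(1-\tau-2c)^+ +\cdots .
\]
The optimal threshold is the $\tau$ at which $F(\tau)$ equals the length not yet ruled out. The proof rests on two observations.

First, $F(\tau)=2(1-\tau)+F(\tau+c)$ for $\tau\le1$. A discovery below the threshold removes more length than the first term, so the next threshold exceeds $\tau+c$. The increase pays for the next search.

Second, the worst case can be written down: it is a minimum of cones whose tips rise by $c$ per search. This function is feasible wherever the cones are placed, so feasibility is checked once, with no reference to a strategy or a horizon. The same function shows that the policy is right to search where it searches and right to stop when it stops.

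\paragraph{Related Literature}
\citet{Weitzman} solves ordered search over independent items, and \citet{Callander} introduces learning across items along a Brownian path. The worst-case Lipschitz model of costly search is due to \citet{Malladi}.

The closest work is \citet{BM}, which contains the only earlier proof of the theorem that we know of. The model, the theorem and the policy are theirs. So are several ideas that we use: partitioning the remaining interval into balls whose radii differ by $c$, an adversary who concedes $c$ per search, and counting the length that this adversary gives up. That a failure raises the threshold by more than $c$ is also noted inside the proof of their Lemma~1. Our contribution is to define the threshold by inverting $F$ and to put the adversary in closed form. These two steps replace the three arguments about $N$ described above. They also cover the histories at which the policy stops, which dynamic consistency requires and their Lemma~3 does not include.

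Minima of cones are a classical tool for extending Lipschitz functions \citep{McShane} and for optimizing them \citep{Piyavskii,Shubert}. \citet{Sukharev} relates worst-case optimization with a fixed number of evaluations to covering by equal balls. Covers with radii in arithmetic progression appear in graph burning, and our length count is a continuous version of the count that \citet{BJR} use for paths. The proofs below rely on none of these results.

\section{Model}

The model is that of \citet{BM}. They place items on $[0,1]$ and take quality to be $L$-Lipschitz, with $L>0$. We multiply locations by $L$, so that the items form $S=[0,L]$ and the Lipschitz constant is $1$. This affects neither payoffs nor any of the properties defined below.

Let $Q$ be the set of $1$-Lipschitz functions $q\colon S\to\mathbb R$ that take the value $1$ somewhere.\footnote{\citet{BM} also describe qualities as lying in $[0,1]$. Our proofs hold as written with or without this restriction on $Q$.} Its elements are \emph{quality indices}, and an item with $q(x)=1$ is a \emph{target}. A \emph{history} $h=((x_0,z_0),\dots,(x_{t-1},z_{t-1}))$ lists the items explored and the qualities found. Write $Q_h$ for the set of $q\in Q$ with $q(x_i)=z_i$ for all $i$. We consider only histories with $Q_h\ne\emptyset$. The empty history is $h_0$.

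\subsection{Payoffs}
Each search costs $c>0$, and there is an outside option of quality zero. An agent who stops at a history $h$ of length $t$ receives $z_h^*-ct$, where $z_h^*=\max\{0,z_0,\dots,z_{t-1}\}$.

\subsection{Strategies and Policies}
A \emph{strategy} $\sigma$ assigns to each history either an item to explore or the decision $\emptyset$ to stop. Let $\Sigma$ be the set of strategies that stop after finitely many searches from every $h$ and under every $q\in Q_h$. A history is \emph{reachable} if $\sigma$ generates it from $h_0$ under some $q\in Q$. A \emph{policy} need only specify actions at its reachable histories.

\subsection{Objective and Dynamic Consistency}
Suppose that $\sigma$, started at $h$ under $q\in Q_h$, makes $m$ further searches and stops at $h'$. Its \emph{continuation value}, which omits only the costs already sunk at $h$, is
\[
V_q^\sigma(h)=z^*_{h'}-cm .
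\]
A strategy is \emph{optimal at $h$} if it maximizes $\inf_{q\in Q_h}V_q^\sigma(h)$ over $\Sigma$. A policy is \emph{optimal} if it extends to a strategy in $\Sigma$ that is optimal at $h_0$. It is \emph{dynamically consistent} if this strategy is optimal at every reachable history.

\section{An Optimal Search Policy}

\subsection{Simple Policies}

The \emph{search window} $S_h$ consists of the items that are targets for some $q\in Q_h$. It is never empty. Let $l_h$ be its Lebesgue measure, and let $B(x,r)=\{u\in\mathbb R:|u-x|<r\}$, which is empty for $r\le0$. When $z_h^*\le1$, put
\[
g_h(x)=\min\Big\{1,\ \min_i\big(z_i+|x-x_i|\big)\Big\},
\]
with $g_{h_0}\equiv1$. This function is $1$-Lipschitz, satisfies $g_h(x_i)\le z_i$, and is at least $\min\{1,q\}$ for every $q\in Q_h$. Hence $g_h\in Q_h$ and
\begin{equation}\label{eq:window}
S_h=\{x\in S:g_h(x)=1\}=S\setminus\bigcup_i B(x_i,1-z_i).
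\end{equation}

\begin{definition}\label{def:simple}
The following properties of a policy refer to its reachable histories.
\begin{enumerate}
\item It is \emph{directional} if each item it explores lies strictly to the right of all earlier ones.
\item It is a \emph{threshold} policy if each $h$ at which it searches has a number $\tau_h$ such that it stops at the next history $h'$ exactly when $z^*_{h'}\ge\tau_h$.
\item It is an \emph{index} policy if, at each such $h$, the item explored and the threshold $\tau_h$ are functions of $l_h$ alone.\footnote{This is the sense in which \citet{BM} use and verify the property; see the proof of their Proposition~1. Their definition is worded as measurability with respect to $l_h$. It cannot mean that the decision to stop disregards the quality just found: under $q\equiv1$ the window never changes, so such a policy would either never start or never stop.}
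\item It \emph{ignores past discoveries} if, whenever it stops at a history $h$ of length $t\ge1$, we have $z_h^*=z_{t-1}$.
\end{enumerate}
\end{definition}

\subsection{Main Result}

\begin{theorem}[Banchio and Malladi]\label{thm:main}
For all $L>0$ and $c>0$, some optimal and dynamically consistent policy has all four properties in Definition~\ref{def:simple}.
\end{theorem}

To construct the policy, write $u^+=\max\{u,0\}$ and let
\[
F(\tau)=2\sum_{k\ge0}(1-\tau-kc)^+,\qquad\tau\in\mathbb R .
\]
Splitting off the first term gives
\begin{equation}\label{eq:shift}
F(\tau)=2(1-\tau)+F(\tau+c)\qquad\text{for }\tau\le1 .
\end{equation}
The function $F$ is continuous, decreases strictly from $\infty$ to $0$ on $(-\infty,1]$, and vanishes on $[1,\infty)$. So each $l\ge0$ has a unique $\phi(l)\le1$ with $F(\phi(l))=l$, and for every real $\tau$,
\begin{equation}\label{eq:inverse}
\phi(l)\le\tau\iff F(\tau)\le l .
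\end{equation}

\begin{definition}\label{def:policy}
The \emph{left-to-right policy} is
\[
\slr(h)=\begin{cases}
\emptyset&\text{if }z_h^*\ge\phi(l_h)-c,\\
(L-l_h)+1-\phi(l_h)&\text{otherwise.}
\end{cases}
\]
\end{definition}

The item named here lies in $S$, since $0\le1-\phi(l)\le l/2$ by \eqref{eq:shift}. Call $h$ \emph{ordered} if $S_h=[a,L]$ for some $a\in S$. At such a history the policy searches at distance $1-\phi(l_h)$ from the left end of the window. The next lemma describes what happens then. All proofs not given in the text are in Appendix~\ref{app}.

\begin{lemma}\label{lem:step}
Suppose that $\slr$ explores $x$ at an ordered history $h$, finds quality $z$, and arrives at $h'$. Let $\tau=\phi(l_h)$.
\begin{enumerate}
\item[(a)] If $z\ge\tau$, then $\slr$ stops at $h'$.
\item[(b)] If $z<\tau$, then $h'$ is ordered, $\min S_{h'}>x$, $\phi(l_{h'})>\tau+c$, and $\slr$ searches at $h'$.
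\end{enumerate}
\end{lemma}

Since $h_0$ is ordered, the lemma applies at every reachable history at which $\slr$ searches. The four properties can be read off from it.

\begin{proposition}\label{prop:simple}
The policy $\slr$ has all four properties in Definition~\ref{def:simple}, with $\tau_h=\phi(l_h)$.
\end{proposition}

\begin{theorem}\label{thm:opt}
The policy $\slr$ is optimal and dynamically consistent. Its worst-case continuation value at a reachable history $h$ is
\[
v(h)=\max\{z_h^*,\ \phi(l_h)-c\}.
\]
\end{theorem}

Proposition~\ref{prop:simple} and Theorem~\ref{thm:opt} together give Theorem~\ref{thm:main}.

\subsection{Discussion}

The proofs need no formula for $\phi$, but one is easy to recover. If $(n-1)c\le1-\tau<nc$ for an integer $n\ge1$, then $F(\tau)=2n(1-\tau)-n(n-1)c$. Therefore
\[
\phi(l)=1-\frac{l}{2n}-\frac{n-1}{2}\,c\qquad\text{when }n(n-1)c\le l<n(n+1)c .
\]
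For $L=1$ this is the threshold of \citet{BM}, with $n$ equal to their $N(c,l)$. They set $N=0$, meaning no search, when $c>1-l/2$. In that case $\phi(l)-c=1-l/2-c<0$, so our rule stops too. Thus Definition~\ref{def:policy} is exactly their policy, and Theorem~\ref{thm:opt} contains their Theorem~2.

\section{The Two Period Case}

This section is an illustration and is not used later. Take $L=1$ and $\frac16<c<\frac12$. Then $\phi(1)=\frac34-\frac c2$, and the equation $F(\phi(1))=1$ splits the unit interval into pieces of lengths $\frac12+c$ and $\frac12-c$.

The agent first explores $\frac14+\frac c2$, the center of the left piece. If she finds less than $\frac34-\frac c2$, that piece contains no target. The remaining window is then shorter than $\frac12-c$, so its midpoint has quality above $\frac34+\frac c2$. In both cases she nets at least $\frac34-\frac{3c}2$.

Conversely, wherever she looks, an adversary can hold her first discovery to at most $\frac34-\frac c2$ and her second to at most $\frac34+\frac c2$. Doing so excludes targets from two open intervals of total length $1$. These cannot cover the closed interval $[0,1]$, so there is still room for a target. With qualities capped at $1$, three or more searches yield at most $1-3c<\frac34-\frac{3c}2$.

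\section{Proof of the General Result}

Theorem~\ref{thm:opt} follows from two matching bounds. The first holds because each failure raises the threshold by more than the cost of a search.

\begin{lemma}\label{lem:lower}
From every reachable history $h$ and under every $q\in Q_h$, the policy $\slr$ stops after finitely many searches, and $V_q^{\slr}(h)\ge v(h)$.
\end{lemma}

The second holds at all histories, with $v(h)$ given by the same formula.

\begin{lemma}\label{lem:upper}
For every history $h$ and every $\sigma\in\Sigma$, some $q\in Q_h$ has $V_q^\sigma(h)\le v(h)$.
\end{lemma}

To beat $v(h)$, the agent needs her $k$th further search to exceed $v(h)+kc$ for some $k$. When $z_h^*\le1$, the following function prevents this along a sequence of items $y=(y_1,y_2,\dots)$:
\begin{equation}\label{eq:cones}
q_y(x)=\min\Big\{g_h(x),\ \min_{k\ge1}\big(v(h)+kc+|x-y_k|\big)\Big\}.
\end{equation}
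The cones remove too little length to cover the window, so $q_y$ has a target. Their tips rise, so later cones never alter earlier discoveries, and the adversary can place each one after seeing where the agent looks.

\section{Conclusion}

Rediscovery is a covering problem. For $z_h^*\le v<1$, the agent can obtain more than $v$ under every $q\in Q_h$ exactly when $S_h$ can be covered by balls $B(y_k,1-v-kc)$, $k\ge1$, with centers in $S$. Given such a cover, she explores $y_1,y_2,\dots$ until $q(y_k)>v+kc$, which must happen because some ball contains a target. If there is no such cover, the proof of Lemma~\ref{lem:upper} holds her to $v$.

This criterion uses only distances between items. The line matters because an interval can be covered without waste by laying balls end to end. That is why the length of the window is the right index and why search can move in one direction.

\begin{thebibliography}{9}

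\bibitem[Banchio and Malladi(2025)]{BM}
M.~Banchio and S.~Malladi. 2025. Rediscovery. arXiv:2504.19761.

\bibitem[Bonato et~al.(2016)]{BJR}
A.~Bonato, J.~Janssen, and E.~Roshanbin. 2016. How to burn a graph. \emph{Internet Mathematics} 12, 85--100. arXiv:1507.06524.

\bibitem[Callander(2011)]{Callander}
S.~Callander. 2011. Searching and learning by trial and error. \emph{American Economic Review} 101, 2277--2308.

\bibitem[Malladi(2025)]{Malladi}
S.~Malladi. 2025. Searching in the dark and learning where to look. CMS-EMS Discussion Paper 1612, Northwestern University. First draft 2022.

\bibitem[McShane(1934)]{McShane}
E.~J. McShane. 1934. Extension of range of functions. \emph{Bulletin of the American Mathematical Society} 40, 837--842.

\bibitem[Piyavskii(1972)]{Piyavskii}
S.~A. Piyavskii. 1972. An algorithm for finding the absolute extremum of a function. \emph{USSR Computational Mathematics and Mathematical Physics} 12(4), 57--67.

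\bibitem[Shubert(1972)]{Shubert}
B.~O. Shubert. 1972. A sequential method seeking the global maximum of a function. \emph{SIAM Journal on Numerical Analysis} 9, 379--388.

\bibitem[Sukharev(1971)]{Sukharev}
A.~G. Sukharev. 1971. Optimal strategies of the search for an extremum. \emph{USSR Computational Mathematics and Mathematical Physics} 11(4), 119--137.

\bibitem[Weitzman(1979)]{Weitzman}
M.~L. Weitzman. 1979. Optimal search for the best alternative. \emph{Econometrica} 47, 641--654.

\end{thebibliography}

\appendix
\section{Proofs}\label{app}

\subsection*{Proof of Lemma~\ref{lem:step}}

Since the policy searches at $h$, we have $z_h^*<\tau\le1$. If $z>1$, it stops at $h'$ because $\phi\le1$, so assume $z\le1$. Write $S_h=[a,L]$ and $b=a+2(1-\tau)$. Then $[a,b]$ has center $x$ and radius $1-\tau$, and \eqref{eq:shift} and \eqref{eq:window} give
\[
L-b=F(\tau+c),\qquad S_{h'}=[a,L]\setminus B(x,1-z).
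\]

(a) If $z\ge\tau$, then $S_{h'}\supseteq[b,L]$, so $l_{h'}\ge F(\tau+c)$. By \eqref{eq:inverse}, $\phi(l_{h'})-c\le\tau\le z$, and the policy stops.

(b) If $z<\tau$, the removed ball contains $[a,b]$. So the nonempty set $S_{h'}$ is $[a',L]$ for some $a'>b\ge x$, and $l_{h'}<F(\tau+c)$. By \eqref{eq:inverse}, $\phi(l_{h'})-c>\tau>z^*_{h'}$, and the policy searches. \qed

\subsection*{Proof of Proposition~\ref{prop:simple}}

Use the notation of Lemma~\ref{lem:step}. The policy stops at $h'$ exactly when $z\ge\tau$. Since $z_h^*<\tau$, this is equivalent to $z^*_{h'}\ge\tau$ and implies $z^*_{h'}=z$. So the policy is a threshold policy and ignores past discoveries. It is an index policy because $x$ and $\tau$ are functions of $l_h$. It is directional because the next item explored, if any, is at least $\min S_{h'}>x$. \qed

\subsection*{Proof of Theorem~\ref{thm:opt}}

Extend $\slr$ to a strategy by stopping at all unreachable histories. Play from a reachable history $h$ under $q\in Q_h$ visits only reachable histories, so the extension is in $\Sigma$ by Lemma~\ref{lem:lower}. At every reachable $h$, including $h_0$, it guarantees $v(h)$ by Lemma~\ref{lem:lower}, and no strategy guarantees more by Lemma~\ref{lem:upper}. \qed

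\subsection*{Proof of Lemma~\ref{lem:lower}}

If the policy stops at $h$, it obtains $z_h^*=v(h)$. Otherwise its first threshold is $\phi(l_h)=v(h)+c$, and by Lemma~\ref{lem:step} its $k$th threshold is at least $v(h)+kc$. Thresholds never exceed $1$, so it stops after some number $m$ of searches, with a quality of at least $v(h)+mc$. \qed

\subsection*{Proof of Lemma~\ref{lem:upper}}

Write $v=v(h)$. If $z_h^*>1$, take any $q\in Q_h$. Then $\min\{q,z_h^*\}$ is also in $Q_h$, and under it no strategy obtains more than $z_h^*$. So assume $z_h^*\le1$, and define $q_y$ by \eqref{eq:cones}.

\medskip\noindent
\emph{Step 1: $q_y\in Q_h$ for every sequence $y$ in $S$.}
As a minimum of $1$-Lipschitz functions, $q_y$ is $1$-Lipschitz. Every added cone lies above $v\ge z_h^*\ge0$. Hence $q_y(x_i)=g_h(x_i)=z_i$, and $q_y$ takes values in $[0,1]$ if $g_h$ does. By \eqref{eq:window}, $q_y=1$ on $S_h\setminus U$, where
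\[
U=\bigcup_{k\ge1}B(y_k,\,1-v-kc).
\]
The open set $U$ has measure at most $F(v+c)$, which is at most $l_h$ by \eqref{eq:inverse}. But any open set containing the nonempty compact set $S_h$ has measure greater than $l_h$, since it also contains an interval just to the right of $\max S_h$. So $S_h\setminus U\ne\emptyset$, and $q_y$ has a target.

\medskip\noindent
\emph{Step 2: choosing $y$.}
At $y_k$, the $k$th cone equals $v+kc$ and all later cones are higher. So $q_y(y_k)$ is at most $v+kc$ and depends only on $y_1,\dots,y_k$. We may therefore define $y$ recursively: $y_k$ is the item that $\sigma$ explores after $h$ and the observations $(y_j,q_y(y_j))$ for $j<k$. If $\sigma$ stops, fill in the remaining terms arbitrarily.

Starting from $h$ under $q_y$, the strategy $\sigma$ explores $y_1,y_2,\dots$ in order. Since $\sigma\in\Sigma$, it stops after some $m\ge0$ searches. Its best quality is then at most $v+mc$, so $V^\sigma_{q_y}(h)\le v$. \qed

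\end{document}
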